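\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\lcm}{lcm}

\title{A reduction of the Borwein--Choi conjecture to finitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(x)$ be a polynomial of degree $N-1$ whose coefficients are all $\pm1$ and whose roots are all roots of unity. Borwein and Choi conjectured that $P(x)=\pm\Phi_{p_1}(\pm x)\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}})$ for some primes $p_i$ with product $N$. We show that only finitely many primes can obstruct such a factorization. More precisely, there is an absolute constant $V$ such that $P(x)=Q_1(x)Q_2(x^{N_1})\cdots Q_r(x^{N_1\cdots N_{r-1}})$, where $Q_i$ has degree $N_i-1$ and coefficients $\pm1$, and for each $i$ either $Q_i(x)=\pm\Phi_p(\pm x)$ for a prime $p$ or $N_i$ has no prime factor greater than $V$. It follows that the conjecture holds for every $N$ with at most one odd prime factor up to $V$, regardless of the number of its other prime factors, and that the number of such $P(x)$ is always bounded by a fixed power of $N$.
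\end{abstract}

\section{Introduction}

A \emph{Littlewood polynomial} of \emph{length} $N$ is a polynomial of degree $N-1$ all of whose coefficients are $\pm1$. We call it \emph{cyclotomic} if all of its roots are roots of unity, or equivalently if its Mahler measure is 1. The simplest examples are $\Phi_p(x)=1+x+\dots+x^{p-1}$ for $p$ prime, and from these one can build the products
\[\pm\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}}),\]
where the primes $p_i$ need not be distinct. In 1999, Borwein and Choi \cite{BC} conjectured that there are no other cyclotomic Littlewood polynomials, and they proved this when $N$ is odd or a power of 2. Extending work of Thangadurai \cite{Th}, Akhtari and Choi \cite{AC} proved the conjecture when $N=2^\alpha p^\beta$ for an odd prime $p$, and also for polynomials without repeated roots. (See \cite{HC} for further special cases and \cite{BCF} for an application to $L^4$ norms.)

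Let us say that a Littlewood polynomial $P(x)$ of length $N>1$ is \emph{indecomposable} if it cannot be written as $P_1(x)P_2(x^c)$, where $P_1$ and $P_2$ are Littlewood polynomials of lengths $c$ and $N/c$ and $1<c<N$. The conjecture states that the only indecomposable cyclotomic Littlewood polynomials are $\pm\Phi_p(\pm x)$. We will prove that there is an absolute, effectively computable constant $V$ such that the length of any other one has no prime factor greater than $V$. Thus the conjecture is equivalent to its special case in which $N$ is composed of primes from a fixed finite set. We deduce that it holds whenever $N$ has at most one odd prime factor up to $V$, and that for all $N>1$ there are at most $N^{O(1)}$ cyclotomic Littlewood polynomials of length $N$. We do not prove the conjecture in full: our constant $V$ is very large, and lengths composed of primes up to $V$ remain open.

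Earlier approaches compare the first few coefficients of $P(x)$ with the power sums of its roots. We will instead encode $P(x)$ by a set $A$ of divisors of $N$, which the conjecture predicts to be a chain under divisibility, and study the pair of elements of $A$ that is furthest from being comparable.

Section 2 defines the set $A$ and gives its basic properties. In Section 3 we derive from it a congruence between fractional parts. Section 4 contains two lemmas that limit how such fractional parts can cancel modulo 2. In Section 5 we isolate the terms of the congruence that belong to the extremal pair, and in Section 6 we combine these results to prove the main theorem.

\section{Preliminaries}

Throughout, $\fr{x}$ is the fractional part of $x$, $\nu_p$ is the $p$-adic valuation, and $\tau(n)$ is the number of divisors of $n$. We write $[E]$ for 1 if the statement $E$ is true and 0 otherwise. In a fraction such as $j\overline{a}/b$, the bar denotes an inverse modulo the denominator. Two positive integers are \emph{comparable} if one divides the other.

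We will use Popoviciu's formula (see \cite[Chapter 1]{BR}): if $a$ and $b$ are relatively prime and $j\geq0$, then the number of solutions of $ax+by=j$ in nonnegative integers is
\begin{equation}\label{pop}
\frac{j}{ab}-\fr{\frac{j\overline a}{b}}-\fr{\frac{j\overline b}{a}}+1.
\end{equation}

Let $P(x)$ be a cyclotomic Littlewood polynomial of length $N>1$. After replacing it by $\pm P(\pm x)$, we may assume that $P(x)=1+x+\cdots$. For a sign to be fixed shortly, put
\[\frac{P(x)}{1\pm x^N}=\sum_{k\geq0}f(k)x^k,\qquad G(x)=\frac{(1-x)P(x)}{1\pm x^N}=1+\sum_{k\geq1}g(k)x^k.\]
Then $f(k)=\pm1$ and $g(k)=f(k)-f(k-1)$. Let $\sigma(k)=g(k)^2/4$, so that $\sigma(k)$ is 1 if $f$ changes sign at $k$ and 0 otherwise. Note that $\sigma$ has period $N$. Finally, let
\[T_a(x)=\frac{1-x^a}{1+x^a}=1+2w_a(x),\qquad w_a(x)=\sum_{i\geq1}(-1)^ix^{ia}.\]

The product formula below is a form of Borwein and Choi's description of the cyclotomic polynomials with odd coefficients \cite{BC}.

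\begin{prop}\label{product}
There are integers $\gamma_a$, almost all zero, such that $G=\prod_aT_a^{\gamma_a}$. Let $A$ be the set of all $a$ for which $\gamma_a$ is odd. Then every element of $A$ divides $N$, and
\[f(k)=(-1)^{\sum_{a\in A}\lfloor k/a\rfloor}.\]
\end{prop}
\begin{proof}
Since $G$ is a quotient of products of cyclotomic polynomials and $G(0)=1$, it is a finite product of integer powers of binomials $1-x^a$. By repeated use of $1-x^{2a}=(1-x^a)^2/T_a$, we may write
\[G=\prod_aT_a^{\gamma_a}\prod_{a\text{ odd}}(1-x^a)^{e_a}.\]
Both $G$ and $T_a$ are congruent to 1 modulo 2. If $e_a\neq0$ and $s=\nu_2(e_a)$, then $(1-x^a)^{e_a}\equiv1+x^{2^sa}+\cdots\pmod2$. The exponents $2^sa$ are distinct for distinct odd $a$, so the smallest of them could not cancel. Hence all $e_a$ vanish.

Let $n(k)$ be the number of elements of $A$ dividing $k$. Since $G\equiv1+2\sum_{a\in A}w_a\pmod4$, we have $\sigma(k)\equiv n(k)\pmod2$, which gives the formula for $f$.

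Suppose that $a$ is the smallest element of $A$ not dividing $N$, and let $c=\gcd(a,N)$, so that $n(a)=n(c)+1$. Choose $j\equiv a/c\pmod{N/c}$ positive and relatively prime to every element of $A$. Then $\sigma(a)=\sigma(cj)=\sigma(c)$, a contradiction.
\end{proof}

The two choices of sign give functions $G$ that differ by a factor of $T_N$. We fix the one for which $N\notin A$. Since $f(1)=1$, we also have $1\notin A$.

Call $P(x)=1+x+\cdots$ \emph{exceptional} if it is indecomposable and is not $\Phi_p(x)$ for a prime $p$. When $A$ contains an incomparable pair, we define
\[v(P)=\max\left\{\frac{b}{\gcd(a,b)}\;\middle|\;a,b\in A\text{ incomparable}\right\}.\]

\begin{lemma}\label{cut}
If $P$ is exceptional, then $A$ contains an incomparable pair and $\gcd A=1$. Moreover, every prime factor of $N$ is at most $v(P)$, and the ratio of any two consecutive elements of $A$ is at most $v(P)$.
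\end{lemma}
\begin{proof}
Suppose that a divisor $c$ of $N$ is comparable with every element of $A$. Proposition~\ref{product} gives $f(i+cj)=f(i)f(cj)$ for $0\leq i<c$, so $P(x)=P_1(x)P_2(x^c)$ with $P_1$ of length $c$. Therefore $c=1$ or $c=N$.

If $A$ were empty, it would follow that $N$ is prime and $P=\Phi_N$. So $A$ is nonempty, each of its elements is incomparable with some other, $\gcd A=1$, and $\lcm A=N$. Also, $A$ cannot be split into two nonempty parts so that each element of the first divides each element of the second, since we could then take $c$ to be the least common multiple of the first part.

Now if $a,b\in A$ and $b/\gcd(a,b)>v(P)$, then $a$ divides $b$. A prime factor $p>v(P)$ of $N$ would therefore split $A$ in this way according to divisibility by $p$. A ratio greater than $v(P)$ between consecutive elements would split it according to size.
\end{proof}

Our goal is thus to bound $v(P)$. We will need one further fact, which comes from the poles of $G$.

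\begin{lemma}\label{poles}
For $k\geq1$, the function $\sigma(k)$ is a linear combination of exponentials $(\zeta_1\zeta_2)^k$, where $\zeta_1^{2a}=\zeta_2^{2b}=1$ for some $a,b\in A$.
\end{lemma}
\begin{proof}
The poles of $G$ are simple and $G$ is bounded at infinity, so $g(k)$ is a linear combination of the $\zeta^{-k}$ as $\zeta$ ranges over the poles. At a pole we have $\sum_a\gamma_a\operatorname{ord}_\zeta T_a=-1$, so $\operatorname{ord}_\zeta T_a\neq0$ for some $a$ with $\gamma_a$ odd. Then $\zeta^{2a}=1$, and the result follows from $\sigma=g^2/4$.
\end{proof}

\section{Coefficients of $G(x)$ modulo 8}

Reducing the product formula modulo 4 determined $f$ in terms of $A$. In this section we reduce it modulo 8 to obtain a constraint on $A$ itself.

Given an ordered pair $(a,b)$, write $c=\gcd(a,b)$, $a=ca'$, and $b=cb'$, and define
\[s_{a,b}(k)=[c\mid k]\fr{\frac{(k/c)\,\overline{a'}}{b'}},\qquad s'_{a,b}(k)=[a\mid k]\fr{\frac kb}.\]

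\begin{prop}\label{cong}
There exist a multiple $L$ of $2N$ and rational-valued functions $\kappa(k)$ and $\kappa'(k)$ that depend only on $\gcd(k,L)$ such that, for all $k\geq1$, $L\kappa(k)\in2\mathbf Z$ and
\[\sum_{(a,b)}\bigl(s_{a,b}(k)+s'_{a,b}(k)\bigr)\equiv\kappa(k)\,k+\kappa'(k)\pmod{2\mathbf Z},\]
where the sum is over all ordered pairs of incomparable elements of $A$.
\end{prop}
\begin{proof}
Call a function of $k$ \emph{radial} if it depends only on $\gcd(k,L)$ for some $L$. We have $T_a^2=1+4(w_a+w_a^2)$ and $T_a^4\equiv1\pmod8$. The coefficients of $w_a$ are radial, as are those of $w_a^2$ modulo 2. Let $r_{a,b}(k)$ be the number of solutions of $ax+by=k$ in positive integers, which is congruent modulo 2 to the coefficient of $x^k$ in $w_aw_b$. Expanding $\prod T_a^{\gamma_a}$, we find that $g(k)-4\sum_{a<b}r_{a,b}(k)$ is radial modulo 8, where $a$ and $b$ range over $A$.

On the other hand, Proposition~\ref{product} gives
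\[g(k)=2\sigma(k)f(k)\equiv2\sigma(k)+4n(k)\sum_{b\in A}\lfloor k/b\rfloor\pmod8,\]
and $\sigma$ is radial. Hence
\[\sum_{a<b}r_{a,b}(k)+\sum_{a,b}[a\mid k]\lfloor k/b\rfloor\]
is radial modulo 2.

The terms with $a=b$ are themselves radial modulo 2. So is the total contribution of a comparable pair $a$ and $b=qa$: it vanishes unless $k=aj$, in which case it is
\[(\lceil j/q\rceil-1)+\lfloor j/q\rfloor+[q\mid j]\,j\equiv[q\mid j](j+1)\pmod2.\]
We may therefore keep only the incomparable pairs. For such a pair, \eqref{pop} shows that $r_{a,b}(k)$ differs by a radial function from $[c\mid k]\,k/\lcm(a,b)-s_{a,b}(k)-s_{b,a}(k)$, while $[a\mid k]\lfloor k/b\rfloor=[a\mid k]\,k/b-s'_{a,b}(k)$. This gives the congruence. Since $\kappa$ takes finitely many values, we may enlarge $L$ to satisfy the remaining conditions.
\end{proof}

\section{Sums of fractional parts}

In this section, $m>1$ is an integer that is either odd or divisible by 4, and $\omega$ is its number of distinct prime factors. Recall that $C^\omega=m^{o(1)}$ for any constant $C>1$.

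A \emph{box} consists of an integer $j$ together with, for each prime $p\mid m$, a \emph{step} $t_p$ that is divisible by $m/p$ but not by $m$. Its \emph{corners} are the integers $j+t_S$, where $t_S=\sum_{p\in S}t_p$ and $S$ ranges over all sets of primes dividing $m$. In the coordinates given by the Chinese Remainder Theorem, each step changes only one coordinate. The box is \emph{admissible} if all of its corners are prime to $m$, that is, if $p\nmid j$ and $p\nmid j+t_p$ for each $p$. Given the steps and a function $\phi$, we write
\[\Delta\phi(j)=\sum_S(-1)^{|S|}\phi(j+t_S).\]

Call a rational number \emph{even} if its numerator in lowest terms is even. We say that a rational-valued function $\phi$ of period $m$ is \emph{degenerate} if $\Delta\phi$ is even on every admissible box. When $m$ is a power of 2, we require only that the values of $\Delta\phi$ on any two admissible boxes have an even difference.

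The degenerate functions form a group that contains the constants and is preserved by the substitution $j\mapsto cj$ for any $c$ prime to $m$. This group also contains $2\fr{cj/m}$. Indeed, $\Delta\fr{cj/m}$ is an integer if $\omega\geq2$, has odd denominator if $m$ is odd, and is $\pm\frac12$ if $m$ is a power of 2.

Exact linear relations among the functions $\fr{cj/m}$ are usually studied through the nonvanishing of $L(1,\chi)$, as in \cite{KR}. That tool is not available modulo 2, so we give direct arguments for the two cases we need.

\begin{lemma}\label{alpha}
Let $m$ be sufficiently large, and let $X$ be a nonempty set of positive integers that are prime to $m$ and at most $m^{1/20}$. Then $\phi(j)=\sum_{\alpha\in X}\fr{\alpha j/m}$ is not degenerate.
\end{lemma}
\begin{proof}
For fixed steps, admissibility excludes at most two classes of $j$ modulo each odd prime dividing $m$, and one class modulo 2 if $m$ is even. By inclusion-exclusion, an interval of length $\ell$ contains at least $3^{-\omega}\ell-3^\omega$ admissible values of $j$. Thus the gaps between admissible values, and in particular between integers prime to $m$, have length $m^{o(1)}$.

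Let $r$ be the product of the primes dividing $m$. Choose $t$ prime to $r$, and if $r>m^{2/3}$, do so in such a way that $m^{-1/2}\leq t/r\leq2m^{-1/2}$. By partial fractions, there are steps $t_p$ with $\sum_pt_p/m\equiv t/r\pmod1$.

We claim that if $S$ is nonempty, then $t_S/m$ is at distance more than $m^{-4/5}$ from every fraction whose denominator $q$ is prime to $m$ and at most $m^{1/10}$. The denominator of $t_S/m$ in lowest terms is $n=\prod_{p\in S}p$. If $n\leq m^{2/3}$, the distance is at least $1/(nq)\geq m^{-23/30}$. Otherwise $r>m^{2/3}$, and using the complement of $S$, we see that the distance equals that from $t/r$ to a fraction with denominator $qr/n<m^{13/30}$. This fraction is either 0 or larger than $m^{-13/30}$ in absolute value, so the distance is at least $m^{-1/2}$. This proves the claim.

Let $M=\max X$, and choose admissible $j<m/M\leq j'$ with $j'-j\leq m^{1/10}$. Then
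\[\Delta\phi(j)-\Delta\phi(j')=\sum_S(-1)^{|S|}\sum_{\alpha\in X}\left(\left\lfloor\frac{\alpha(j'+t_S)}m\right\rfloor-\left\lfloor\frac{\alpha(j+t_S)}m\right\rfloor\right).\]
The inner difference counts the integers $i$ with $j/m<i/\alpha-t_S/m\leq j'/m$. For any such $i$,
\[\left|\frac i\alpha-\frac1M-\frac{t_S}m\right|\leq m^{-9/10}.\]
By the claim, $S$ is empty. Then $i/\alpha=1/M$, so $\alpha=M$ and $i=1$. Hence $\Delta\phi(j)-\Delta\phi(j')=1$, which is not even.
\end{proof}

\begin{lemma}\label{beta}
Let $X$ be a nonempty finite set of positive integers prime to $m$. If $\phi(j)=\sum_{\beta\in X}\fr{j\overline\beta/m}$ is degenerate, then
\[\sum_{\beta\in X}\beta\geq\frac{m}{4\cdot6^\omega}.\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the product of the elements of $X$, and define integers $\rho(j)$ by
\[\sum_{j\geq0}\rho(j)z^j=\frac1{1-z^m}\sum_{\beta\in X}\frac1{1-z^\beta}.\]
By \eqref{pop}, $\rho(j)+\phi(j)-\sum_\beta j/(\beta m)$ has period $\Pi$. Let $t_p=2\Pi m/p$ for odd $p\mid m$, and let $t_2=\Pi m/2$ if $m$ is even. Consider admissible boxes with nonnegative corners whose steps are $t_p$ or $2t_p$ for odd $p$, and $t_2$ for $p=2$. On these, $\Delta$ kills the periodic term. It also kills the linear term if $\omega\geq2$, and it sends the linear term to an even number if $m$ is a power of an odd prime. Hence $\Delta\rho$ is an even integer on all such boxes, except that when $m$ is a power of 2 we know only that its parity is constant.

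We now work over the algebraic closure of $\mathbf F_2$. For odd $p\mid m$, let $\eta_p$ be a primitive $p$th root of unity, and put
\[\chi_p(j)=1+\eta_p^j,\qquad E_p(z)=(1+z^{t_p})(1+(\eta_pz)^{t_p}).\]
If $m$ is even, also put $\chi_2(j)=j$ and $E_2(z)=1+z^{t_2}$. Let $\chi=\prod\chi_p$ and $E=\prod E_p$. Then $\chi$ has period $m$ and is nonzero exactly on the integers prime to $m$, so
\[\Psi(z)=\sum_{j\geq0}\chi(j)\rho(j)z^j=\frac{R(z)}{1-z^m},\qquad\text{where }R(z)=\sum_{\beta\in X}\sum_{i\geq0}\chi(i\beta)z^{i\beta}.\]
The coefficient of $z^{\min X}$ shows that $R\neq0$. If $m$ is odd, each $\beta$ contributes to $R$ a sum of $2^\omega$ terms $1/(1-(\eta z)^\beta)$ with $\eta$ a root of unity. If $m$ is even, it contributes $2^{\omega-1}$ terms $(\eta z)^\beta/(1-(\eta z)^{2\beta})$. Thus $R$ is a nonzero rational function with at most $2^\omega\sum\beta$ zeros, counted with multiplicity.

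Write $E_p(z)=\sum_ie_{p,i}z^{it_p}$. Since $p$ divides $t_q$ for $q\neq p$, the coefficient of $z^j$ in $E\Psi$ for large $j$ is
\[\sum_{(i_p)}\rho\Bigl(j-\sum_pi_pt_p\Bigr)\prod_p\lambda_p(i_p),\qquad\text{where }\lambda_p(i)=e_{p,i}\,\chi_p(j-it_p).\]
For odd $p$ we have $\sum_i\lambda_p(i)=E_p(1)+\eta_p^jE_p(\eta_p^{-1})=0$, and $\sum_i\lambda_2(i)=0$ since $t_2$ is even. Moreover, $\lambda_p(i)=0$ whenever $p\mid j-it_p$. So $\lambda_p$ is a linear combination of indicator functions of pairs $\{i,i'\}$ for which $p$ divides neither $j-it_p$ nor $j-i't_p$. The coefficient above is therefore a linear combination of values of $\Delta\rho$ on the boxes considered earlier. It vanishes unless $m$ is a power of 2, in which case it is a constant multiple of $j$. In either case, $(1+z^2)E\Psi$ is a polynomial.

Write $m=2^sm'$ with $m'$ odd. There are at least $m'\prod_{p\mid m'}(1-2/p)\geq m'/3^\omega$ primitive $m'$th roots of unity $\zeta$ such that $(\eta_p\zeta)^{t_p}\neq1$ for all $p\mid m'$. At each of these, $1-z^m$ vanishes to order $2^s$, while $E$ vanishes to order at most $2^{s-1}$. Hence $(1+z^2)R$ vanishes there to order at least $2^{s-1}$. Counting zeros gives $2+2^\omega\sum\beta\geq m/(2\cdot3^\omega)$, which implies the result.
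\end{proof}

\section{The extremal pair}

From now on, let $P$ be exceptional with $v=v(P)>2$. We will extract from Proposition~\ref{cong} two degenerate sums, one for each of the lemmas above.

Choose incomparable $a_0,b_0\in A$ with $b_0/\gcd(a_0,b_0)=v$. Let $m=v/2$ if $v\equiv2\pmod4$, and let $m=v$ otherwise. Put $e=\prod_{p\mid m}p^{\nu_p(a_0)}$, so that $\nu_p(b_0)=\nu_p(em)$ for all $p\mid m$. Let $\Omega$ be the set of positive multiples $x$ of $e$ for which $x/e$ is prime to $m$, and define
\[\cB=A\cap\Omega,\qquad\cD=\{d\in\Omega\mid md\in A\}.\]

\begin{lemma}\label{extremal}
Let $a,b\in A$ be incomparable, and suppose that $\nu_p(a)\leq\nu_p(e)$ and $\nu_p(b)\geq\nu_p(em)$ for all $p\mid m$. Then $a\in\cB$, $d=b/m\in\cD$, and $a\leq vd$. Furthermore, either $d\mid a$, or else $v=2m$ and $\gcd(a,d)=d/2$.
\end{lemma}
\begin{proof}
The integer $b/\gcd(a,b)$ is a multiple of $m$ that is at most $v$. So it equals $m$, or it equals $2m=v$ with $m$ odd. In both cases all of the assumed inequalities are equalities. Then $\gcd(a,b)=\gcd(a,d)$, and this is $d$ or $d/2$, respectively. Finally, $a\leq v\gcd(a,b)\leq vd$ by the definition of $v$.
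\end{proof}

We say that $a\in\cB$ and $d\in\cD$ are \emph{linked} if $a\nmid d$, or equivalently if $a$ and $md$ are incomparable. In that case $d\mid2a$ by Lemma~\ref{extremal}. The link is \emph{special} if $d\nmid a$, which requires that $m$ be odd and $\nu_2(d)=\nu_2(a)+1$.

Define a graph $\Gamma$ on $\Omega$ as follows. For each link, list the edge $\{a,d\}$, and if the link is special, also list $\{a,d/2\}$ and $\{2a,d/2\}$. We refer to $a$ and $2a$ as \emph{upper ends} of these edges and to $d$ and $d/2$ as \emph{lower ends}. The edges of $\Gamma$ are those listed an odd number of times, and $\Gamma(x)$ denotes the set of neighbors of $x$. There are no loops since $a\nmid d$.

For $x\in\Omega$, let $\theta_x(j)=\langle j\,\overline{(x/e)}/m\rangle$. A finite set $Z\subset\Omega$ is a \emph{relation} if $\sum_{x\in Z}\theta_x$ is degenerate. We write $+$ for the symmetric difference of sets. Since each $2\theta_x$ is degenerate, a sum of relations is a relation.

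\begin{prop}\label{graph}
For every $x\in\Omega$, the set $\Gamma(x)$ is a relation.
\end{prop}
\begin{proof}
Let $L$ be as in Proposition~\ref{cong}, and write $L=L_1L_2$, where $L_2$ is the largest divisor of $L$ prime to $m$. Fix $D\in\Omega$. For each $j$ prime to $m$, choose a positive integer $k=k(j)$ with
\[k\equiv ej\pmod{L_1},\qquad k\equiv D\pmod{L_2}.\]
Then $\gcd(k,L)=\gcd(D,L)$, so $\kappa(k)$ and $\kappa'(k)$ do not depend on $j$.

Take an admissible box. Changing its steps modulo $m$, we may assume that each $t_p$ is divisible by the part of $L_1$ prime to $p$, and that $t_2=m/2$ if $m$ is a power of 2. Apply $\Delta$ to Proposition~\ref{cong}. The right side becomes $\kappa\,\Delta k$. Since $k(j)$ is an affine function of $j$ modulo $L$, the integer $\Delta k$ is divisible by $L$ if $\omega\geq2$, is divisible by $L_2$ in any case, and is independent of $j$ modulo $L$. Hence $\kappa\,\Delta k$ is even unless $m$ is a power of 2, in which case it is constant modulo $2\mathbf Z$.

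Now consider a pair $(a,b)$ on the left side. If $\nu_p(b)<\nu_p(em)$ for some $p\mid m$, then the step $t_p$ changes $k$ by a multiple of $b$, so $\Delta$ kills $s_{a,b}$ and $s'_{a,b}$. Otherwise, if $\nu_p(a)>\nu_p(e)$ for some $p\mid m$, then $\gcd(a,b)\nmid k$ and both terms vanish. By Lemma~\ref{extremal}, only the pairs $(a,md)$ with $a$ and $d$ linked remain.

If the link is not special, then $\gcd(a,md)=d$, and
\[s_{a,md}(k)=[d\mid D]\,\theta_a(j),\qquad s'_{a,md}(k)=[a\mid D]\,\theta_d(j).\]
If it is special, then $\gcd(a,md)=d/2$. Given that $d/2$ divides $D$, the term $s_{a,md}(k)$ equals $\theta_{2a}(j)$ if $d\mid D$ and $\fr{\theta_{2a}(j)+\frac12}$ otherwise. Given that $a\mid D$, the term $s'_{a,md}(k)$ equals $\theta_d(j)$ if $2a\mid D$ and $\fr{\theta_d(j)+\frac12}$ otherwise. Using the identity $\fr{y+\frac12}=\fr{2y}-\fr y+\frac12$, we find that modulo degenerate functions these two terms are
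\[[d/2\mid D](\theta_a+\theta_{2a})+[d\mid D]\,\theta_a\qquad\text{and}\qquad[a\mid D](\theta_d+\theta_{d/2})+[2a\mid D]\,\theta_{d/2}.\]
In every case, each listed edge $\{x,x'\}$ contributes $[x\mid D]\,\theta_{x'}+[x'\mid D]\,\theta_x$. It follows that $\sum_{x\mid D}\Gamma(x)$ is a relation for every $D\in\Omega$, and the result follows by induction on $D$.
\end{proof}

\begin{ex}
Suppose that $A=\{2,3,5\}$. Then $v=m=5$, $\cB=\{2,3\}$, and $\cD=\{1\}$. The set $\Gamma(1)=\{2,3\}$ is a relation because $\theta_2+\theta_3=1$ on integers prime to 5. However, $\Gamma(2)=\{1\}$ is not, since $\theta_1(2)-\theta_1(1)=\frac15$. So this set $A$ does not come from a cyclotomic Littlewood polynomial.
\end{ex}

Order $\Omega$ first by odd part and then by size, and denote this order by $\prec$. It refines divisibility, and $d\prec a$ whenever $a$ and $d$ are linked. Let $\cD^*$ be the set of elements of $\cD$ that belong to some link, which is nonempty since it contains $b_0/m$. For the rest of the paper, $d$ denotes the last element of $\cD^*$ in this order, and $Y\subset\cB$ is the set of elements linked to $d$. If $y\in Y$ and $d'\in\cD^*$, then $d'\prec y$, so $y$ is linked to $d'$ as well. In particular,
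\begin{equation}\label{size}
d'\mid2y\quad\text{and}\quad y\leq vd'\qquad\text{for all }y\in Y\text{ and }d'\in\cD^*.
\end{equation}

\begin{prop}\label{two}
There are nonempty relations
\[Z'\subset\cD^*\cup\tfrac12\cD^*\qquad\text{and}\qquad Z\subset Y\cup2Y\cup\{d/2,d,2d\}\]
such that $\lcm\cD^*\leq4\gcd Z$.
\end{prop}
\begin{proof}
Fix $y\in Y$. It is not a lower end, and the edge $\{y,d\}$ is listed exactly once because $2d\notin\cD^*$. So $Z'=\Gamma(y)$ consists of lower ends and contains $d$, as required. If $d$ is not an upper end, then $\Gamma(d)=Y$, and by \eqref{size} we may take $Z=Y$.

Suppose then that $d$ is an upper end, so that $\cB$ contains some $a\in\{d,d/2\}$. Each $d'\in\cD^*$ is either linked to $a$, in which case $d'\mid2a$, or a multiple of $a$, in which case $d'\preceq d$ forces $d'\mid d$. Hence $\lcm\cD^*\leq2d$. Let
\[W=\{x\in\Omega\mid d\text{ divides }2x\},\qquad B=\cB\cap W,\qquad X=\cD^*\setminus W,\]
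and note that $Y\subset B\subset Y\cup\{d/2,d\}$. We can describe the edges that meet $W$ as follows.
\begin{itemize}
\item The only possible elements of $\cD^*\cap W$ are $d$ and $d/2$. Anything linked to $d/2$ lies in $Y\cup\{d\}$, so such a link is not special. All edges from links of $d$ and $d/2$ lie inside $W$.
\item The edges from links of elements of $X$ have their lower ends outside $W$. Every element of $B$ is linked to every element of $X$.
\item An element of $\cB\setminus W$ divides $d$. It can therefore give an upper end in $W$ only if it is $d/4$, and that upper end is $d/2$.
\end{itemize}
In particular, every end of an edge that lies in $W$ belongs to $Y\cup2Y\cup\{d/2,d,2d\}$. It thus suffices to find a nonempty sum of sets $\Gamma(x)$ that is contained in $W$.

If no link between $B$ and $X$ is special, then $\Gamma(x)\setminus W=[x\in B]\,X$ for $x=d$ and $x=y$. In this case $Z=\Gamma(d)+[d\in B]\,\Gamma(y)$ lies in $W$ and contains $y$.

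Assume now that some $d'\in X$ has a special link to $B$. Let $i$ be the least 2-adic valuation of an element of $B$, which is $\nu_2(d)$ or $\nu_2(d)-1$. Let $B_i$ be the set of elements of $B$ with this valuation, and let $C=B_i\cup2B_i$. Since $d'$ is linked to all of $B$, we have $\nu_2(d')=i+1\geq\nu_2(d)$. As $d'\notin W$, its odd part is smaller than that of $d$. Hence $d/4\notin\cB$, for otherwise $d/4$ would be linked to $d'$ and $d'$ would divide $d/2$. It follows that
\[\Gamma(x)\setminus W=[x\in B]\,X+[x\in C]\,X'\qquad\text{for all }x\in W,\]
where $X'$ consists of the halves of the elements of $X$ with valuation $i+1$. So $Z=\sum_{x\in S}\Gamma(x)$ lies in $W$ whenever $S\subset W$ meets both $B$ and $C$ in an even number of elements.

It remains to choose such an $S$ with $Z$ nonempty. Let $\epsilon=[d\in\cB]$ and $\delta=[d/2\in\cD]$, and let $Y_0$ be the set of elements of $Y$ whose link to $d$ is special. Then
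\[\Gamma(d)\cap W=Y+\epsilon\delta\{d/2\},\qquad\Gamma(d/2)\cap W=\delta\,(Y+\epsilon\{d\})+Y_0+2Y_0,\]
where the second formula applies when $d$ is even. There are four cases.
\begin{enumerate}
\item $d\notin B$. Then $d/2\in B_i$ and $d\in C$. One of $\{y,d/2\}$ and $\{y,d/2,d\}$ is a valid choice of $S$, and $d\in Z$.
\item $d\in B_i$. Then $2d\in C$. If $2d\in B$, take $S=\{d,2d\}$. Otherwise, one of $\{y,d\}$ and $\{y,d,2d\}$ is valid. In each case $S$ contains exactly one element of $Y$, so $d\in Z$.
\item $d\in B\setminus B_i$ and $d/2\notin B$. Then $Y_0=B_i$ is nonempty, and we take $S=\{d/2\}$. The set $Z$ contains $d$ if $\delta=1$ and contains $Y_0$ if $\delta=0$.
\item $d\in B$ and $d/2\in B$. Then $S=\{d,d/2\}$ is valid, and $Z$ is nonempty unless $\delta=0$ and $Y=Y_0+2Y_0$. In that event $y\in C$, so we may take $S=\{y,d\}$ instead, and $d\in Z$.\qedhere
\end{enumerate}
\end{proof}

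\section{Bounding $v(P)$}

To make use of Lemma~\ref{beta}, we need to know that $Z$ has few elements. This is where Lemma~\ref{poles} enters. It says, in effect, that $\sigma$ is a Boolean function of low degree, and such a function cannot have many monomials. (This principle goes back to Nisan and Szegedy \cite{NS}.)

\begin{lemma}\label{sparse}
Let $\tau^*=\max\{\tau(n)\mid n\leq8v^4\}$. Then $|Y|\leq(\tau^*)^3$.
\end{lemma}
\begin{proof}
Let $c=\gcd(Y\cup\{d\})$, which is $d$ or $d/2$, and let $y_0=\max Y$. By \eqref{size}, $y_0\leq2vc$.

Suppose that some element of $A$ exceeds $vy_0$. By Lemma~\ref{cut}, the least such element $b$ is at most $v^2y_0$. Every $y\in Y$ divides $b$ since $b/y>v$. Hence $|Y|\leq\tau(b/c)\leq\tau^*$.

We may therefore assume that no element of $A$ exceeds $vy_0$. Then $a/\gcd(a,y_0)\leq v$ for every $a\in A$, whether or not $a$ is comparable with $y_0$, and so $\tilde a=a/\gcd(a,c)$ is at most $2v^2$. The function $F(j)=\sigma(cj)$ is the parity of the number of $a\in A$ with $\tilde a\mid j$. By M\"obius inversion,
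\[F(j)=\sum_nh_n\,[n\mid j],\]
where the $h_n$ are integers, almost all zero, and $h_n$ is congruent modulo 2 to the number of $a\in A$ with $\tilde a=n$.

We claim that $h_{y/c}$ is odd for all $y\in Y$. Indeed, $\tilde a=y/c$ means that $\lcm(a,c)=y$. Then $md\nmid a$ since $a\mid y$, and $a\nmid md$ since $y\nmid md$. By Lemma~\ref{extremal}, $a\in Y$, so $c\mid a$ and $a=y$. This proves the claim, and it now suffices to count the nonzero $h_n$.

Let $\mathcal M$ be the set of $n$ that are maximal under divisibility subject to $h_n\neq0$. For $n\in\mathcal M$, each primitive $n$th root of unity appears in the Fourier expansion of $F$ with coefficient $h_n/n$. By Lemma~\ref{poles}, $n\leq2\tilde a\tilde b\leq8v^4$ for some $a,b\in A$.

Choose $j$ at random so that its valuations at the finitely many relevant primes are independent, with $\Pr(\nu_p(j)\geq i)=1/(i+1)$. For $i\geq1$, let
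\[\psi_{p^i}(j)=(i+1)[p^i\mid j]-i\,[p^{i-1}\mid j].\]
The expectation of $\psi_{p^i}(j)\,[p^l\mid j]$ is 0 if $l<i$ and $1/(i+1)$ if $l=i$. It follows that the products $\psi_n=\prod_{p^i\parallel n}\psi_{p^i}$ are orthonormal, and that the expectation of $F\psi_n$ is $h_n/\tau(n)$ for $n\in\mathcal M$. Since $0\leq F\leq1$, Bessel's inequality gives $\sum_{n\in\mathcal M}\tau(n)^{-2}\leq1$, so $|\mathcal M|\leq(\tau^*)^2$. Every $n$ with $h_n\neq0$ divides an element of $\mathcal M$, so there are at most $(\tau^*)^3$ of them.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
There is an absolute, effectively computable constant $V$ such that $v(P)\leq V$ for every exceptional $P$. In particular, the length of an exceptional polynomial has no prime factor greater than $V$.
\end{thm}
\begin{proof}
Let $Z$ and $Z'$ be as in Proposition~\ref{two}. Put $h=\gcd Z$ and $H=\lcm\cD^*$, both of which lie in $\Omega$, and let $d_0$ be the numerically smallest element of $\cD^*$. By \eqref{size}, every element of $Z$ is at most $4vd_0$. By Lemma~\ref{sparse} and the divisor bound, $|Z|\leq2|Y|+3=v^{o(1)}$.

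Substituting $(h/e)j$ for $j$ in the degenerate function $\sum_{x\in Z}\theta_x(j)$, we see that Lemma~\ref{beta} applies to the integers $\beta=x/h$ for $x\in Z$. It gives
\[|Z|\cdot\frac{4vd_0}h\geq\frac m{4\cdot6^\omega},\qquad\text{so}\qquad\frac h{d_0}\leq32\cdot6^\omega|Z|=v^{o(1)}.\]
Similarly, substituting $(H/e)j$ for $j$ in $\sum_{x\in Z'}\theta_x(j)$ shows that $\sum_\alpha\fr{\alpha j/m}$ is degenerate, where $\alpha$ ranges over the integers $H/x$ for $x\in Z'$. But $H\leq4h$ and $x\geq d_0/2$, so each $\alpha$ is at most $8h/d_0=m^{o(1)}$. This contradicts Lemma~\ref{alpha} once $v$ is sufficiently large. All of the estimates used are effective and depend only on $v$, and the last statement follows from Lemma~\ref{cut}.
\end{proof}

\begin{cor}\label{factor}
Every cyclotomic Littlewood polynomial of length $N>1$ can be written as
\[Q_1(x)\,Q_2(x^{N_1})\cdots Q_r(x^{N_1\cdots N_{r-1}}),\]
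where $N=N_1\cdots N_r$, each $Q_i$ is a cyclotomic Littlewood polynomial of length $N_i$, and for each $i$ either $Q_i(x)=\pm\Phi_p(\pm x)$ for a prime $p$ or $N_i$ has no prime factor greater than $V$.
\end{cor}
\begin{proof}
Decompose until every factor is indecomposable. Each factor is then $\pm Q(\pm x)$, where $Q$ is either $\Phi_p$ or exceptional.
\end{proof}

Consequently, the Borwein--Choi conjecture holds for length $N$ as soon as it holds for those divisors of $N$ that are composed of primes up to $V$.

\begin{cor}
The Borwein--Choi conjecture holds for every $N$ that is divisible by at most one odd prime $p\leq V$.
\end{cor}
\begin{proof}
A divisor of $N$ composed of primes up to $V$ has the form $2^\alpha p^\beta$ with $\alpha,\beta\geq0$, and the conjecture is known for these lengths \cite{AC,BC}.
\end{proof}

The bound on $v(P)$ also gives information about the lengths for which the conjecture remains open.

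\begin{cor}
There is an absolute constant $K$ such that for all $N>1$, there are at most $N^K$ cyclotomic Littlewood polynomials of length $N$.
\end{cor}
\begin{proof}
An exceptional polynomial of length $N$ is determined by $A$. Since $\gcd A=1$, this set is in turn determined by the sequence of ratios of its consecutive elements. By Lemma~\ref{cut} and Theorem~\ref{main}, each ratio is a fraction greater than 1 with numerator at most $V$, so it is at least $V/(V-1)$. There are therefore $O(\log N)$ ratios, with at most $V^2$ choices for each. Hence there are $N^{O(1)}$ indecomposable cyclotomic Littlewood polynomials of length $N$. The result follows because $N$ has at most $N^2$ ordered factorizations into integers greater than 1.
\end{proof}

\end{document}
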